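\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\qr}{\mathfrak q^{reg}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
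\title{Invariant eigendistributions on the symmetric pairs
$\big(\gl(2n,\R),\gl(n,\R)\times\gl(n,\R)\big)$\\
and an extension theorem for nice pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\q=\g/\h$, where $(\g,\h)=(\gl(2n,\R),\gl(n,\R)\times\gl(n,\R))$. For every $n$ and every infinitesimal character, regular or singular, we give an explicit basis of the space of all invariant eigendistributions on $\q$. Its dimension is $\sum_k 2^{n-2k}n!/(k!\,(n-2k)!)$. These distributions are locally $L^p$ for $p<1+2/n$, which is sharp for $n\ge2$. For an arbitrary nice symmetric pair, we also prove that invariant eigendistributions extend uniquely across the strata of codimension at least two in the invariant quotient.

\noindent{\it Keywords: symmetric pair, invariant eigendistribution, matching conditions.}
\end{abstract}

\section*{Introduction}

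This article determines the invariant eigendistributions of the pair $(\gl(2n,\R),\gl(n,\R)\times\gl(n,\R))$ in arbitrary rank $n$.

On a reductive Lie algebra, invariant eigendistributions are locally integrable functions (Harish-Chandra \cite{HC2}), and in the group case Hirai \cite{Hi} characterized them by matching conditions at semi-regular points. Rank one has been studied by many authors, see for instance \cite{Fa}. Sekiguchi \cite{Se} singled out the \emph{nice} pairs, which include ours, and showed that they carry no nonzero invariant eigendistribution supported on the singular set. Local integrability for these pairs is due to Galina and Laurent \cite{GL}. The underlying complex $D$-module is analysed in \cite{LS,La,BLNS,BNS}.

Explicit descriptions on a real form of higher rank are scarce. Aoki and Kato \cite{AK1,AK2} studied matching conditions on real forms of $GL_{p+q}/(GL_p\times GL_q)$. Our starting point is the work of Harinck and Jacquet \cite{HJ}. For $n=2$ and a regular character, they found six functions forming a basis of the locally integrable invariant eigendistributions on the complement of the nilpotent cone, and they asked what happens on the whole space. Harinck \cite{Ha} then proved by analytic means that, in the same situation, every invariant eigendistribution is locally integrable. To our knowledge, no basis was known for $n\ge3$, or for singular characters when $n=2$. We treat all $n$ and all characters, on the whole space.

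Here $\q$ is the space of pairs $X=(Y,Z)$ of real $n\times n$ matrices, with the action of $H=GL(n,\R)\times GL(n,\R)$. The invariant polynomials are the symmetric polynomials $P(t_1,\dots,t_n)$ in the roots of the characteristic polynomial $c(X)$ of $YZ$. For $\la\in\C^n$, let $\E_\la$ be the space of $H$-invariant distributions $T$ on $\q$ with $\partial(P)T=P(\la)T$ for all $P$. Put
$$\Phi_\mu(t)=\sum_{j\ge0}\frac{(\mu t)^j}{4^j\,j!^2},\qquad
w_\mu(t)=-2\sum_{j\ge1}\Big(1+\frac12+\dots+\frac1j\Big)\frac{(\mu t)^j}{4^j\,j!^2},$$
and $W_\mu(t)=w_\mu(t)+\log|t|\,\Phi_\mu(t)$. Write $[f,g]=f(t_1)g(t_2)-f(t_2)g(t_1)$. On real monic polynomials of degree one or two, we define in terms of the roots
\begin{equation}\label{blocks}
\begin{gathered}
F^0_\mu=\Phi_\mu(t_1),\qquad F^1_\mu=W_\mu(t_1),\\
F^0_{\mu_1,\mu_2}=\frac{[\Phi_{\mu_1},\Phi_{\mu_2}]}{t_1-t_2},\qquad
F^1_{\mu_1,\mu_2}=\frac{[\Phi_{\mu_1},W_{\mu_2}]+[W_{\mu_1},\Phi_{\mu_2}]}{t_1-t_2}.
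\end{gathered}
\end{equation}
A \emph{marked partition} $m$ is a partition of $\{1,\dots,n\}$ into blocks $b$ of size one or two, each with a mark $\epsilon(b)\in\{0,1\}$. For $\mu\in\C^n$ let $\mu_b=(\mu_i)_{i\in b}$, with increasing indices, and set
\begin{equation}\label{theta}
\Theta_m(\mu)(X)=\sum_{c(X)=\prod_b c_b}\
\frac{\prod_b F^{\epsilon(b)}_{\mu_b}(c_b)}{\prod_{\{b,b'\}}|\Res(c_b,c_{b'})|}.
\end{equation}
The sum is over the factorizations into real monic polynomials with $\deg c_b=|b|$. The denominator is the product of the resultants over unordered pairs of distinct blocks. Finally, put
\begin{equation}\label{thetala}
\Theta_{m,\la}=\prod_{i<j,\ \la_i=\la_j}
\Big(\frac{\partial}{\partial\mu_i}-\frac{\partial}{\partial\mu_j}+i-j\Big)\,\Theta_m(\mu)\Big|_{\mu=\la}.
\end{equation}
Our two results are the following.
\begin{enumerate}
\item (Theorem \ref{main}) \emph{For every $\la\in\C^n$, the functions $\Theta_{m,\la}$ form a basis of $\E_\la$.} The dimension is thus $2,6,20,76,312,\dots$, the number of involutions in the Weyl group of type $C_n$. Moreover $\E_\la\subset L^p_{loc}(\q)$ for $p<1+2/n$, and this fails at $p=1+2/n$ if $n\ge2$.
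\item (Theorem \ref{hartogs} and Corollary \ref{hirai}) \emph{On any nice pair, an invariant eigendistribution on the set of elements with regular or semi-regular semisimple part extends uniquely to an invariant eigendistribution on $\q$.} This is the analogue of Hirai's sufficiency theorem. In particular, the nilpotent cone is removable for every nice pair of rank at least two.
\end{enumerate}

We now describe the contents. Part 1 fixes notations and explains the operator in (\ref{thetala}). In Part 2 we solve the radial system for all $\la$. As in \cite{BK,HJ}, it separates into Bessel equations. In Part 3 we show that the $\Theta_{m,\la}$ are eigendistributions on all of $\q$. We differentiate a family $|\det Y|^sG_s$ in $s$, as in Frobenius' method, and then apply Harish-Chandra's parabolic induction, whose $p$-adic version for this pair appears in \cite{Zh}. This avoids the asymptotics of orbital integrals at $0$, which were the obstacle in \cite{HJ}. For the exponent $1+2/n$, compare \cite{GGH} in the group case.

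In Part 4 we obtain matching conditions by rescaling at semi-regular points. For $n=2$ they are among those of \cite{HJ}. An induction on the type of Cartan subspace, in the manner of \cite{Hi}, then shows that our list is complete. Part 5 is independent of the others. It deduces the extension theorem from the vanishing of an $\Ext^1$ group over a spherical Cherednik algebra, using \cite{BLNS,Lo,La,Ka}.

We do not treat the global space $GL(2n,\R)/H$, nor the pairs $(\gl(p+q,\R),\gl(p,\R)\times\gl(q,\R))$ with $p\ne q$.

\section{Preliminaries}

\subsection{Notations}

The action of $H$ is $(A,B)\cdot(Y,Z)=(AYB^{-1},BZA^{-1})$. It preserves the form
$\omega((Y,Z),(Y',Z'))=\frac12\tr(YZ'+ZY')$, and we put $Q(X)=\omega(X,X)=\tr YZ$. The operator $\partial(P)$ is defined by $\partial(P)e^{\omega(\cdot,X')}=P(X')e^{\omega(\cdot,X')}$, so that
$$\partial(Q)=4\sum_{i,j}\frac{\partial^2}{\partial Y_{ij}\,\partial Z_{ji}}.$$
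Let $\cP_n\simeq\R^n$ be the space of real monic polynomials of degree $n$. A function on $\cP_n$ is identified with its pull-back by $c:\q\to\cP_n$. We write $\Delta=\prod_{i<j}(t_i-t_j)$ and $\partial_i=\partial/\partial t_i$. For a pair of conjugate roots, these are the Wirtinger derivatives.

\subsection{Regular elements}

The set $\qr$ consists of the $X$ for which the roots of $c(X)$ are simple and nonzero. Such an $X$ is conjugate to $(I,YZ)$, so the fibres of $c$ in $\qr$ are $H$-orbits.

For $0\le 2k\le n$ and $0\le a\le n-2k$, the \emph{chamber} $\Omega_{k,a}$ is the set of $t\in\C^n$ with distinct nonzero coordinates such that
\begin{itemize}
\item $t_{2j}=\overline{t_{2j-1}}$ and $\operatorname{Im}t_{2j-1}>0$ for $j\le k$;
\item $t_{2k+1}>\dots>t_n$ are real, and exactly $a$ of them are positive.
\end{itemize}
It is a connected open subset of a real form of $\C^n$. The roots of any regular element can be ordered so as to lie in a chamber.

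We shall use two known facts. The second applies because our pair is nice \cite[Theorem 6.3]{Se}.

\begin{theo}\label{known}
\begin{enumerate}
\item \cite[Theorem 5.3]{Se} Every $T\in\E_\la$ is an analytic function on $\qr$.
\item \cite[Theorem 0.1]{Ha} Let $\mathcal V\subset\q$ be open and $H$-invariant. Let $T$ be an $H$-invariant distribution on $\mathcal V$, annihilated by a nonzero polynomial in $\partial(Q)$. If $T=F$ on $\mathcal V\cap\qr$ with $F\in L^1_{loc}(\mathcal V)^H$, then $T=F$ on $\mathcal V$.
\end{enumerate}
\end{theo}

\subsection{A functional attached to a character}

Let $I_\la\subset\C[\mu_1,\dots,\mu_n]$ be the ideal generated by the $P-P(\la)$ with $P$ symmetric. It has codimension $n!$. For $\sigma\in\Sn$ put $\mu^\sigma=(\mu_{\sigma(1)},\dots,\mu_{\sigma(n)})$. For an entire function $g$, set
$$\xi_\la(g)=\prod_{i<j,\ \la_i=\la_j}(\partial_{\mu_i}-\partial_{\mu_j}+i-j)\,g\big|_{\mu=\la},
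\qquad \xi_\la^\sigma(g)=\xi_\la\big(\mu\mapsto g(\mu^\sigma)\big).$$

\begin{lem}\label{xi}
The $\xi^\sigma_\la$ vanish on $(P-P(\la))g$ for $P$ symmetric and $g$ entire. They form a basis of the dual of $\C[\mu]/I_\la$.
\end{lem}

\begin{proof}
Let $\mathfrak S_\la$ be the stabilizer of $\la$, let $\pi=\prod_{i<j,\,\la_i=\la_j}(x_i-x_j)$ and let $v=(1,2,\dots,n)$. Then
$$\xi_\la(g)=\pi(\partial)\big[e^{\langle v,x\rangle}g(\la+x)\big](0).$$
For a polynomial $q$ and an entire function $f$ we have
\begin{equation}\label{adj}
\pi(\partial)[qf](0)=(q(\partial)\pi)(\partial)f(0).
\end{equation}
If $q=P(\la+x)-P(\la)$, then $q(\partial)\pi$ is $\mathfrak S_\la$-antisymmetric of degree less than $\deg\pi$, hence zero. This gives the first assertion.

It remains to prove linear independence. Functionals supported at different points are independent, so it suffices to consider $\sigma\in\mathfrak S_\la$. For such $\sigma$, the functional $\xi^\sigma_\la$ is obtained, up to sign, by replacing $v$ with $v^\sigma$. By (\ref{adj}), a linear relation gives constants $a_\sigma$ with $\sum a_\sigma f(v^\sigma)=0$ for every derivative $f$ of $\pi$. These derivatives generate $\C[x]$ as a module over $\C[x]^{\mathfrak S_\la}$ \cite{St}. Hence the relation holds for all polynomials $f$. The points $v^\sigma$ are distinct, so all $a_\sigma$ vanish.
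\end{proof}

\section{Differential operators and their eigenfunctions}

\subsection{Radial parts}

Put $L_i^{(s)}=4(t_i\partial_i^2+(1+s)\partial_i)$ and $L_i=L_i^{(0)}$. The case $s=0$ of the next lemma is classical \cite{BK}. The commutator argument comes from \cite{HC1}.

\begin{lem}\label{radial}
Let $s\in\C$ and let $G$ be a smooth function of $c(X)$ on an open subset of $\qr$. For every invariant polynomial $P$,
$$\partial(P)\big(|\det Y|^sG\big)=|\det Y|^s\,\Delta^{-1}P(L_1^{(s)},\dots,L_n^{(s)})(\Delta G).$$
The same holds with $Z$ in place of $Y$.
\end{lem}

\begin{proof}
On a Cartan subspace we have $t_i=x_i^2$. The positive roots are the $2x_i$, of multiplicity one, and the $x_i\pm x_j$, of multiplicity two. The usual formula for the radial part of the Laplacian gives
\begin{equation}\label{radQ}
\partial(Q)G=\sum_iL_iG+8\sum_it_i\frac{\partial_i\Delta}{\Delta}\,\partial_iG=\Delta^{-1}\sum_iL_i(\Delta G).
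\end{equation}
The last equality holds because $\sum L_i\Delta$ is antisymmetric of degree less than $\deg\Delta$, hence zero.

Conjugation by $|\det Y|^s$ adds to $\partial(Q)$ the vector field $4s\sum(Y^{-1})_{ji}\,\partial/\partial Z_{ji}$. Its flow translates $YZ$ by scalar matrices, so it acts on $G$ as $4s\sum\partial_i$, which commutes with $\Delta$. This proves the lemma for $P=Q$.

Let $P$ be homogeneous of degree $d$ in $t$, hence of degree $2d$ on $\q$. Leibniz' rule gives $(\ad\partial(Q))^{2d}P=4^d(2d)!\,\partial(P)$. Since $(\ad L_i^{(s)})^2t_i=8L_i^{(s)}$, it also gives $(\ad\sum L_i^{(s)})^{2d}P(t)=4^d(2d)!\,P(L^{(s)})$. The general case follows. Finally, $(Y,Z)\mapsto(Z,Y)$ preserves $\omega$ and $c$.
\end{proof}

\subsection{Solutions of the radial system}

Let $U$ be the space of polynomials in indeterminates $\ell_1,\dots,\ell_n$ of degree at most one in each. Let $\cO$ be the space of entire functions of $t\in\C^n$ with values in $U$. We put $N_i=\partial/\partial\ell_i$, and let $\gamma\in\Sn$ act by $t_i\mapsto t_{\gamma(i)}$, $\ell_i\mapsto\ell_{\gamma(i)}$. The operator $L_i$ acts on $\cO$ as if $\ell_i$ were $\log t_i$:
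\begin{equation}\label{Lmon}
L_i(t^\alpha u)=t^{\alpha-e_i}(4\alpha_i^2+8\alpha_iN_i)u\qquad(u\in U).
\end{equation}
As $N_i^2=0$, the operator $4j^2+8jN_i$ is invertible for $j\ge1$.

We \emph{evaluate} an element of $\cO$ on a chamber by taking for $\ell_i$ the principal logarithm of $t_i$ if $t_i\notin\R$, and $\log|t_i|$ otherwise. An element whose evaluation vanishes on an open set is zero, by analytic continuation around the hyperplanes $t_i=0$. The same is true for any other local choice of logarithms.

Set
$$V_\la=\{\Psi\in\cO;\ P(L_1,\dots,L_n)\Psi=P(\la)\Psi\text{ for all symmetric }P\}.$$
Define $\Pi(\mu;u)\in\cO$, linear in $u\in U$, by
$$\Pi\Big(\mu;\prod_{i\in J}\ell_i\Big)=\prod_{i\in J}\big(w_{\mu_i}(t_i)+\ell_i\Phi_{\mu_i}(t_i)\big)\prod_{i\notin J}\Phi_{\mu_i}(t_i).$$
By (\ref{Lmon}) we have $L_i\Pi=\mu_i\Pi$. Also $\Pi(\mu;u)|_{t=0}=u$. We put
$$\Pi_{\sigma,u}=\xi_\la\big(\mu\mapsto\Pi(\mu^\sigma;u)\big).$$

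\begin{prop}\label{V}
As $\sigma$ runs over $\Sn$ and $u$ over a basis of $U$, the $\Pi_{\sigma,u}$ form a basis of $V_\la$. Moreover $\gamma\Pi_{\sigma,u}=\Pi_{\sigma\gamma^{-1},\gamma u}$ and $N_i\Pi_{\sigma,u}=\Pi_{\sigma,N_iu}$.
\end{prop}

\begin{proof}
The two formulas follow from the definition, and $\Pi_{\sigma,u}\in V_\la$ by Lemma \ref{xi}. Consider the map
$$V_\la\to\Hom(\C[\mu]/I_\la,U),\qquad \Psi\mapsto\big(g\mapsto g(L)\Psi|_{t=0}\big).$$
If $\Psi=\sum t^\alpha u_\alpha$, then (\ref{Lmon}) shows that $L^\alpha\Psi|_{t=0}$ is the image of $u_\alpha$ under an invertible operator. So the map is injective. It sends $\Pi_{\sigma,u}$ to $\xi^\sigma_\la\otimes u$, and these elements form a basis by Lemma \ref{xi}.
\end{proof}

\begin{lem}\label{local}
Let $T\in\E_\la$ and let $F$ be its restriction to $\qr$. On each chamber $\Omega_{k,a}$, the function $\Delta F$ is the evaluation of a unique $\Psi_{k,a}\in V_\la$.
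\end{lem}

\begin{proof}
By Theorem \ref{known} and Lemma \ref{radial}, $\Delta F$ extends near any point of the chamber to a holomorphic solution of $P(L)\psi=P(\la)\psi$. The polynomial $\prod_j(\mu_i-\la_j)$ is congruent to $\prod_j(\mu_i-\mu_j)=0$ modulo $I_\la$. Hence $\psi$ satisfies, in each variable, the ordinary differential equation $\prod_j(L_i-\la_j)\psi=0$ of order $2n$.

A fundamental system for this equation consists of $\partial_\mu^l\Phi_\mu$ and $\partial^l_\mu(w_\mu+\log t\,\Phi_\mu)$, where $\mu$ runs over the distinct $\la_j$ and $l$ is less than the multiplicity of $\mu$. So $\psi$ is a combination of products of such functions, and is the evaluation of an element of $\cO$. This element lies in $V_\la$ since evaluation is injective. It represents $\Delta F$ on the whole chamber by connectedness.
\end{proof}

\begin{lem}\label{unique}
\begin{enumerate}
\item An element of $V_\la$ which is divisible by $t_i$ is zero.
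\item Let $\psi$ be holomorphic near a point where $t_i=t_{i+1}\ne0$, with $\sum L_j\psi=Q(\la)\psi$. If $\psi$ is divisible by $(t_i-t_{i+1})^2$, then $\psi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose $\Psi=\sum t^\alpha u_\alpha\neq0$, and choose $u_\alpha\ne0$ with $\alpha_i\ge1$ minimal. The coefficient of $t^{\alpha-e_i}$ in $(\sum L_j-Q(\la))\Psi$ is $(4\alpha_i^2+8\alpha_iN_i)u_\alpha\ne0$, a contradiction.

2. Suppose $\psi=(t_i-t_{i+1})^lf$ with $l\ge2$ maximal. The term of order $l-2$ in the equation shows that $4l(l-1)(t_i+t_{i+1})f$ vanishes on $t_i=t_{i+1}$, a contradiction.
\end{proof}

\section{Construction of eigendistributions}

\subsection{Ranks one and two}

\begin{prop}\label{small}
For $n\in\{1,2\}$ and $\mu\in\C^n$, the functions $F^0_\mu$ and $F^1_\mu$ of (\ref{blocks}) belong to $\E_\mu$. Each has the form $G+G'\log|\det YZ|$, with $G$ and $G'$ entire in $(\mu,c(X))$.
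\end{prop}

\begin{proof}
For $\operatorname{Re}s>-1$, put
$$\Phi^{(s)}_\mu(t)=\sum_{j\ge0}\frac{(\mu t)^j}{4^j\,j!\,(1+s)(2+s)\cdots(j+s)},\qquad
G_s=\frac{\det\big(\Phi^{(s)}_{\mu_i}(t_j)\big)}{\Delta(t)}.$$
We have $L^{(s)}\Phi^{(s)}_\mu=\mu\Phi_\mu^{(s)}$ and $2\partial_s\Phi_\mu^{(s)}|_{s=0}=w_\mu$. The function $G_s$ is entire and symmetric in $t$, hence entire in $c(X)$. Therefore
$$T_s=(|\det Y|^s+|\det Z|^s)\,G_s$$
is a holomorphic family in $L^1_{loc}(\q)$ for $\operatorname{Re}s>-1$.

By Lemma \ref{radial}, $\partial(P)T_s=P(\mu)T_s$ on $\qr$. For $\operatorname{Re}s$ large, $T_s$ has continuous derivatives up to the order of $\partial(P)$, so the equation holds on $\q$. By analytic continuation it holds in the sense of distributions for $\operatorname{Re}s>-1$. Now $T_0=2F^0_\mu$ and
$$\partial_sT_s|_{s=0}=\log|\det YZ|\,G_0+2\partial_sG_s|_{s=0}=F^1_\mu.$$
Both are functions of $c(X)$, hence $H$-invariant.
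\end{proof}

\subsection{Parabolic induction}

Fix a decomposition $n=n_1+\dots+n_l$. Let $\q_M=\q_1\times\dots\times\q_l$ be the space of pairs of block diagonal matrices, and $\fu$ the space of pairs of strictly block upper triangular matrices. Let $K=O(n)\times O(n)$. For $f\in C_c^\infty(\q)$, define $f^M\in C_c^\infty(\q_M)$ by
$$f^M(X)=\int_K\int_{\fu}f(k\cdot(X+X'))\,dX'\,dk.$$
On $\cP_M=\prod\cP_{n_j}$ put $R=\prod_{i<j}|\Res(c_i,c_j)|$. A function $\varphi$ on $\cP_M$ is also viewed as a function on $\q_M$, and we set
$$(\Ind\varphi)(c)=\sum_{c=c_1\cdots c_l}(\varphi/R)(c_1,\dots,c_l).$$

\begin{lem}\label{ind}
\begin{enumerate}
\item For every invariant $P$, we have $(\partial(P)f)^M=\partial(P|_{\q_M})f^M$.
\item There is $C>0$ such that $\int_{\q_M}\varphi f^M=C\int_\q(\Ind\varphi)f$ whenever $\varphi$ is locally integrable on $\q_M$. In that case $\Ind\varphi\in L^1_{loc}(\q)$.
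\end{enumerate}
\end{lem}

\begin{proof}
1. We may assume that $f$ is $K$-invariant. The orthogonal of $\q_M+\fu$ for $\omega$ is $\fu$. So the Fourier transform of $f^M$ is a constant multiple of $X\mapsto\int_\fu\hat f(X+X')\,dX'$. The claim follows, because $P(X+X')=P(X)$ for $X\in\q_M$ and $X'\in\fu$.

2. Let $B\subset H$ be the block upper triangular subgroup, with Lie algebra $\mathfrak b$. Consider the map
$$K\times_{K\cap B}(\q_M+\fu)\to\q,\qquad(k,X)\mapsto k\cdot X,$$
between manifolds of equal dimension. Its fibre over $(Y,Z)\in\qr$ is the set of pairs of flags $(\mathcal F,\mathcal F')$ of type $(n_j)$ with $Y\mathcal F'\subset\mathcal F$ and $Z\mathcal F\subset\mathcal F'$. This means that $\mathcal F$ is $YZ$-stable and $\mathcal F'=Y^{-1}\mathcal F$. So the fibre is in bijection with the factorizations $c(X)=c_1\cdots c_l$.

Up to a constant, the Jacobian at $(k,(Y,Z))$ is the determinant of
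$$\h/\mathfrak b\to\q/(\q_M+\fu),\qquad(a,b)\mapsto(aY-Yb,\ bZ-Za).$$
This map is triangular for the filtration of the blocks $(i,j)$, $i>j$, by $i-j$. Its diagonal terms are
$$(a,b)\mapsto(aY_j-Y_ib,\ bZ_j-Z_ia),\qquad a,b\in M_{n_i\times n_j}(\R).$$
Left and right multiplications commute. Hence such a term has the same determinant as $b\mapsto bZ_jY_j-Z_iY_ib$, namely $\pm\Res(c_i,c_j)$. The absolute Jacobian is thus a constant multiple of $R$. The change of variables formula gives the identity for $\varphi,f\ge0$, and then in general.
\end{proof}

\subsection{Integrability}

From now on all $n_j$ are $1$ or $2$. Put $\Lambda=\prod_j\big(1+\big|\log|c_j(0)|\big|\big)$ on $\cP_M$.

\begin{lem}\label{density}
For $n\le2$, the image under $c$ of Lebesgue measure on a compact subset of $\q$ has a density in $L^r(\cP_n)$ for every $1\le r<\infty$.
\end{lem}

\begin{proof}
For $n=1$, the density of $t=yz$ has compact support and is $O(1+|\log|t||)$.

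For $n=2$, write $Y=k_1\operatorname{diag}(y_1,y_2)k_2$ with $k_i\in O(2)$ and $y_1>y_2>0$. Then $dY=C(y_1^2-y_2^2)\,dy\,dk_1dk_2$. Put $(z_{ij})=k_2Zk_1$, which stays in a fixed cube, and $\rho=z_{12}z_{21}$. We have
$$(\tr YZ,\det YZ)=\big(y_1z_{11}+y_2z_{22},\ y_1y_2(z_{11}z_{22}-\rho)\big).$$
By the case $n=1$, the pair $(z_{11},\rho)$ has a density in $L^r$. For fixed $y$ and $z_{22}$, the right side is an affine function of $(z_{11},\rho)$ with determinant $-y_1^2y_2$. Its density therefore has $L^r$ norm $O((y_1^2y_2)^{-1+1/r})$. This is locally integrable against $y_1^2\,dy\,dz_{22}$, and we conclude by Minkowski's inequality.
\end{proof}

\begin{lem}\label{Lp}
We have $\Ind\Lambda\in L^p_{loc}(\q)$ for $1\le p<1+2/n$.
\end{lem}

\begin{proof}
We have $(\Ind\Lambda)^p\le C\Ind(\Lambda^pR^{1-p})$, and $\Lambda\in L^r_{loc}(\cP_M)$ for all $r<\infty$. By Lemmas \ref{ind} and \ref{density} and H\"older's inequality, it suffices to show that $R^{-s}\in L^1_{loc}(\cP_M)$ for $0\le s<2/n$.

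Parametrize each quadratic factor by its roots, which are real or conjugate. This covers $\cP_M$ by finitely many proper polynomial maps, each defined on a real form of $\C^n$. On compact sets, $R^{-s}\le C|\Delta|^{-s}$. Two given indices are adjacent in $2(n-1)!$ of the $n!$ orderings of $\{1,\dots,n\}$. So the inequality of arithmetic and geometric means gives
$$|\Delta|^{-s}\le\frac1{n!}\sum_{\sigma\in\Sn}\prod_{i=1}^{n-1}|t_{\sigma(i)}-t_{\sigma(i+1)}|^{-sn/2}.$$
In each product, the $n-1$ linear forms are independent over $\C$. By multilinearity of the exterior product, we can replace each by its real or its imaginary part so as to get independent real forms. This only increases the product, which is then locally integrable since $sn/2<1$.
\end{proof}

\begin{prop}\label{exist}
For every marked partition $m$ and every $\la\in\C^n$, the functions $\Theta_m(\la)$ and $\Theta_{m,\la}$ belong to $\E_\la$ and to $L^p_{loc}(\q)$ for $1\le p<1+2/n$.
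\end{prop}

\begin{proof}
Formula (\ref{theta}) reads $\Theta_m(\mu)=\Ind\big(\bigotimes_bF^{\epsilon(b)}_{\mu_b}\big)$. The polynomial $P|_{\q_M}$ is a sum of products of invariant polynomials on the factors. So Proposition \ref{small} and Lemma \ref{ind} give $\Theta_m(\mu)\in\E_\mu$.

The function $\Theta_m(\mu)(X)$ is entire in $\mu$, and it is bounded by $C\Ind\Lambda$ for $(\mu,X)$ in a compact set. By Cauchy's inequalities the same bound holds for its $\mu$-derivatives. Lemma \ref{Lp} gives the $L^p$ statement and allows differentiation under the integral sign. Finally $\Theta_{m,\la}=\xi_\la(\Theta_m)$, so by Lemma \ref{xi}
$$(\partial(P)-P(\la))\Theta_{m,\la}=\xi_\la\big((P-P(\la))\Theta_m\big)=0.\qedhere$$
\end{proof}

\section{Invariant eigendistributions on $\q$}

In 4.1 and 4.2 we fix $T\in\E_\la$, with $F$ and $\Psi_{k,a}$ as in Lemma \ref{local}.

\subsection{Rescaling}

\begin{lem}\label{scale}
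Suppose that $F$ is integrable near $X_0\in\q$. Then $T=F$ near $X_0$.

Let moreover $\kappa$ be a local diffeomorphism of $\q$ with $\kappa(0)=X_0$ and $d\kappa(0)=\mathrm{id}$. Suppose that, as $\eta\to0^+$,
$$a_\eta F(\kappa(\eta X))+b_\eta\longrightarrow F_0\quad\text{in }L^1_{loc}(\q),$$
where $a_\eta,b_\eta$ are constants and $\eta^2b_\eta\to0$. Then $\partial(Q)F_0=0$.
\end{lem}

\begin{proof}
By invariance, $F$ is locally integrable on an $H$-invariant neighbourhood of $X_0$, and Theorem \ref{known} gives $T=F$ there. The maps $X\mapsto\eta^{-1}\kappa^{-1}(X_0+\eta X)$ tend to the identity in $C^1$ on compact sets. Hence $F_\eta(X)=a_\eta F(X_0+\eta X)+b_\eta$ tends to $F_0$ as a distribution. But $\partial(Q)F_\eta=\eta^2Q(\la)(F_\eta-b_\eta)$ tends to $0$.
\end{proof}

\subsection{Matching conditions}

\subsubsection*{A simple root equal to zero}

\begin{prop}\label{wall1}
The element $\Psi_{k,a}$ does not depend on $a$. We denote it by $\Psi_k$.
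\end{prop}

\begin{proof}
Let $a\ge1$ and $i=2k+a$. Take a common boundary point of $\Omega_{k,a}$ and $\Omega_{k,a-1}$ where $t_i=0$ and the other coordinates are distinct and nonzero. Let $A$ be a real matrix with these other coordinates as eigenvalues, and let
$$X_0=(\operatorname{diag}(0,I_{n-1}),\operatorname{diag}(0,A)).$$
Near $X_0$ the roots $t_j$ are analytic. The real functions $y=\det Y$ and $z=\det Z/\prod_{j\ne i}t_j$ satisfy $yz=t_i$, and their differentials at $X_0$ are $dY_{11}$ and $dZ_{11}$. Choose $\kappa$ with $y\circ\kappa=Y_{11}$ and $z\circ\kappa=Z_{11}$. By Lemma \ref{local},
$$F=\alpha_\pm+\beta_\pm\log|yz|\quad\text{for }\pm yz>0,$$
with $\alpha_\pm$ and $\beta_\pm$ analytic near $X_0$. In particular $F$ is integrable near $X_0$. Note that
$$\partial(Q)\operatorname{sgn}(Y_{11}Z_{11})=16\,\delta(Y_{11})\delta(Z_{11}),\qquad\partial(Q)\log|Y_{11}Z_{11}|=0.$$

Apply Lemma \ref{scale} with $a_\eta=1/(2\log\eta)$ and $b_\eta=0$. The limit equals $\beta_\pm(X_0)$ for $\pm Y_{11}Z_{11}>0$. Hence $\beta_+(X_0)=\beta_-(X_0)$; call this number $\beta$. Apply the lemma again with $a_\eta=1$ and $b_\eta=-2\beta\log\eta$. The limit is $\alpha_\pm(X_0)+\beta\log|Y_{11}Z_{11}|$, so $\alpha_+(X_0)=\alpha_-(X_0)$.

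The boundary points considered fill an open subset of a real form of the hyperplane $t_i=0$. Thus the coefficients of $1$ and of $\ell_i$ in $\Psi_{k,a}-\Psi_{k,a-1}$ are divisible by $t_i$. We conclude by Lemma \ref{unique}.
\end{proof}

\subsubsection*{A nonzero double root}

Let $c_0\in\cP_n$ have a real double root $x\ne0$, its other roots being simple and nonzero. Near $c_0$, let $d$ be the square of the difference of the two roots close to $x$. Each side $\pm d>0$ is parametrized by a chamber, near a boundary point where $t_i=t_{i+1}=x$; the index $i$ depends on the side. By Lemma \ref{local}, $\Delta F$ extends from that side to a holomorphic function $\psi_\pm$ near this point.

Split $\psi_\pm=\psi_\pm^{sym}+\psi_\pm^{alt}$ with respect to the exchange of $t_i$ and $t_{i+1}$, and write $\Delta=(t_i-t_{i+1})\Delta'$. The factor $\Delta'$ is symmetric in $t_i,t_{i+1}$ and does not vanish at the point. Then
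\begin{equation}\label{ab}
F=\alpha_\pm+\beta_\pm|d|^{-1/2}\quad\text{for }\pm d>0.
\end{equation}
Here $\alpha_\pm=\psi_\pm^{alt}/\Delta$, and $\beta_\pm$ is a nonzero constant multiple of $\psi^{sym}_\pm/\Delta'$. All four functions are analytic on a full neighbourhood of $c_0$.

\begin{lem}\label{wall2}
We have $\psi_-^{sym}=0$. If $F$ vanishes on the side $d<0$, then also $\psi_+^{alt}=0$.
\end{lem}

\begin{proof}
Let $X_0=(I,\operatorname{diag}(xI_2,A))$, with $A$ chosen so that $c(X_0)=c_0$. By the implicit function theorem, near $X_0$ the matrix $YZ$ is analytically conjugate to a block diagonal matrix with first block
$$\begin{pmatrix}u_0+u_1&u_2+u_3\\u_2-u_3&u_0-u_1\end{pmatrix},\qquad\text{so that }d=4(u_1^2+u_2^2-u_3^2).$$
The differential of this block at $X_0$ sends $(Y',Z')$ to the upper left $2\times2$ block of $xY'+Z'$. So $u=(u_1,u_2,u_3)$ is a submersion, and $F$ is integrable near $X_0$ by (\ref{ab}).

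Choose $\kappa$ such that $u\circ\kappa$ is the linear map $du(X_0)$. On functions of this linear map, $\partial(Q)$ acts as $2x\square$, where $\square=\partial_{u_1}^2+\partial_{u_2}^2-\partial_{u_3}^2$. Write $d_\pm=\max(\pm d,0)$. Lemma \ref{scale}, with $a_\eta=\eta$ and $b_\eta=0$, gives
$$\square\big(\beta_+(c_0)\,d_+^{-1/2}+\beta_-(c_0)\,d_-^{-1/2}\big)=0\quad\text{on }\R^3.$$
The function
$$d_+^{-1/2}=\frac14\int_0^{2\pi}\delta(u_3-u_1\cos\theta-u_2\sin\theta)\,d\theta$$
is a superposition of plane waves, so $\square$ annihilates it. The function $d_-^{-1/2}$ is a nonzero multiple of the sum of the advanced and retarded fundamental solutions of $\square$. Therefore $\beta_-(c_0)=0$.

This applies to all nearby points of the wall $d=0$. So $\psi_-^{sym}$ vanishes on $t_i=t_{i+1}$. Being symmetric, it is divisible by $(t_i-t_{i+1})^2$, and Lemma \ref{unique} gives $\psi^{sym}_-=0$.

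Now suppose that $F=0$ for $d<0$. Take $X_1$ close to $X_0$ with $c(X_1)=c_0$ and $u(X_1)\ne0$. Near $X_1$ the function $d$ is a submersion, and $T=\alpha_+d_+^0+\beta_+d_+^{-1/2}$. Let $g$ be analytic near $c_0$. For $\operatorname{Re}s$ large, (\ref{radQ}) gives
\begin{equation}\label{ds}
\partial(Q)(g\,d_+^s)=g_s\,d_+^s+8s(2s+1)(t_i+t_{i+1})\,g\,d_+^{s-1},
\end{equation}
where
$$g_s=\partial(Q)g+16s\,\Delta^{-1}(t_i\partial_i-t_{i+1}\partial_{i+1})(\Delta'g)$$
is analytic near $X_1$. Identity (\ref{ds}) continues meromorphically in $s$. Its last term vanishes at $s=-1/2$, and $s\,d_+^{s-1}\to\delta(d)$ as $s\to0$.

It follows that $\partial(Q)T-8(t_i+t_{i+1})\alpha_+\delta(d)$ is locally integrable near $X_1$. So is $\partial(Q)T=Q(\la)T$. Hence $\alpha_+=0$ on the wall, that is, $\psi_+^{alt}$ is divisible by $(t_i-t_{i+1})^2$. Lemma \ref{unique} gives $\psi_+^{alt}=0$.
\end{proof}

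Let $\Gamma_k\subset\Sn$ be the centralizer of $(1\,2)(3\,4)\cdots(2k-1\ 2k)$. For $\gamma\in\Gamma_k$, let $\operatorname{sgn}_k\gamma$ be the signature of its restriction to $\{1,\dots,2k\}$. Put $\nu_j=N_{2j-1}-N_{2j}$ and
$$V_\la^k=\{\Psi\in V_\la;\ \gamma\Psi=\operatorname{sgn}_k(\gamma)\Psi\text{ for }\gamma\in\Gamma_k,\quad \nu_j\Psi=0\text{ for }j\le k\}.$$

\begin{cor}\label{top}
If $\Psi_{k'}=0$ for all $k'>k$, then $\Psi_k\in V_\la^k$.
\end{cor}

\begin{proof}
We check the three kinds of generators of $\Gamma_k$. A permutation of the $k$ pairs preserves the chambers, $\Delta$ and $F$, so it fixes $\Psi_k$.

Let $2k<i<n$, and consider a wall $t_i=t_{i+1}>0$ of $\Omega_{k,n-2k}$. On its other side there are $k+1$ conjugate pairs, so $F$ vanishes there. By Lemma \ref{wall2}, the transposition $(i\ i+1)$ fixes $\Psi_k$.

Let $j\le k$ and $\tau=(2j-1\ 2j)$. Lemma \ref{wall2} at a wall $t_{2j-1}=t_{2j}>0$ gives $\tau\Psi_k=-\Psi_k$.

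Finally consider a wall $t_{2j-1}=t_{2j}<0$. Near it, the two principal logarithms continue as $\log(-t_{2j-1})+\mathrm i\pi$ and $\log(-t_{2j})-\mathrm i\pi$. So $\psi_-$ is the evaluation of $e^{\mathrm i\pi\nu_j}\Psi_k$, with $\log(-t)$ in both variables. The lemma gives $\tau e^{\mathrm i\pi\nu_j}\Psi_k=-e^{\mathrm i\pi\nu_j}\Psi_k$. Since $\tau\nu_j=-\nu_j\tau$, the left side is $-e^{-\mathrm i\pi\nu_j}\Psi_k$. As $\nu_j^3=0$, we obtain $2\mathrm i\pi\nu_j\Psi_k=0$.
\end{proof}

\subsection{A basis}

\begin{lem}\label{lead}
Let $m$ have exactly $k$ blocks of size two. Then $\Psi_{k'}(\Theta_{m,\la})=0$ for $k'>k$. As $m$ runs over these marked partitions, the elements $\Psi_k(\Theta_{m,\la})$ form a basis of $V_\la^k$.
\end{lem}

\begin{proof}
The common kernel of $\nu_1,\dots,\nu_k$ in $U$ has the basis
$$\mathcal B_k=\Big\{\prod_{j\le k}(\ell_{2j-1}+\ell_{2j})^{\epsilon_j}\prod_{i>2k}\ell_i^{\epsilon'_i};\quad\epsilon_j,\epsilon'_i\in\{0,1\}\Big\}.$$
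By Proposition \ref{V}, their common kernel in $V_\la$ has the basis $\Pi_{\sigma,u}$, with $(\sigma,u)\in\Sn\times\mathcal B_k$, and $\Gamma_k$ permutes this basis freely. So a basis of $V^k_\la$ is given by the sums
\begin{equation}\label{sum}
\sum_{\gamma\in\Gamma_k}\operatorname{sgn}_k(\gamma)\,\gamma\,\Pi_{\sigma,u},
\end{equation}
one for each orbit. To $(\sigma,u)$ attach the blocks $\{\sigma(2j-1),\sigma(2j)\}$ with marks $\epsilon_j$, and the blocks $\{\sigma(i)\}$ with marks $\epsilon_i'$. This identifies the orbits with the marked partitions having $k$ blocks of size two. We represent $m$ by $(\sigma,u)$ with $\sigma(2j-1)<\sigma(2j)$ for $j\le k$.

If $c(X)$ has more than $k$ pairs of nonreal roots, the sum (\ref{theta}) is empty. On $\Omega_{k,a}$, the quadratic factors in (\ref{theta}) must be the $k$ irreducible quadratic factors of $c(X)$. The denominator is then always $\Delta/\prod_{j\le k}(t_{2j-1}-t_{2j})$, this quantity being positive on the chamber. Also $\ell_{2j-1}+\ell_{2j}$ evaluates to $\log|t_{2j-1}t_{2j}|$. Expanding the brackets in (\ref{blocks}), we get
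$$\Delta\,\Theta_m(\mu)=\sum_{\gamma\in\Gamma_k}\operatorname{sgn}_k(\gamma)\,\gamma\,\Pi(\mu^\sigma;u)\quad\text{on }\Omega_{k,a}.$$
Applying $\xi_\la$ shows that $\Psi_k(\Theta_{m,\la})$ is the sum (\ref{sum}).
\end{proof}

\begin{theo}\label{main}
Let $n\ge1$ and let $\la\in\C^n$ be arbitrary.
\begin{enumerate}
\item The functions $\Theta_{m,\la}$, where $m$ runs over the marked partitions, form a basis of $\E_\la$. In particular,
$$\dim\E_\la=\sum_{0\le2k\le n}\frac{2^{n-2k}\,n!}{k!\,(n-2k)!}.$$
\item We have $\E_\la\subset L^p_{loc}(\q)$ for $1\le p<1+2/n$. If $n\ge2$, this inclusion fails for $p=1+2/n$.
\end{enumerate}
\end{theo}

\begin{proof}
1. The $\Theta_{m,\la}$ lie in $\E_\la$ by Proposition \ref{exist}. They are independent: in a linear relation, apply Lemma \ref{lead} to the largest $k$ that occurs.

Let $T\in\E_\la$, and let $k$ be maximal with $\Psi_k(T)\ne0$. By Corollary \ref{top} and Lemma \ref{lead}, we can subtract a combination of the $\Theta_{m,\la}$ so that $\Psi_{k'}=0$ for all $k'\ge k$. After finitely many steps we reach an element of $\E_\la$ vanishing on $\qr$. It is zero by Theorem \ref{known}.

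There are $n!/(2^kk!\,(n-2k)!)$ partitions with $k$ blocks of size two, and each has $2^{n-k}$ markings. This gives the dimension.

2. The inclusion follows from 1 and Proposition \ref{exist}. Let $m$ consist of $n$ singletons marked $0$. Then $\Theta_m(\la)\in\E_\la$, and on $\Omega_{0,n}$ we have
$\Delta\Theta_m(\la)=\sum_\sigma\prod_i\Phi_{\la_{\sigma(i)}}(t_i)$.
This sum equals $n!$ at $t=0$, so it is nonzero at $(x,\dots,x)$ for small $x>0$.

The map $c$ is a submersion at $(I,A)$, where $A$ is the companion matrix with $n$-fold eigenvalue $x$. Lebesgue measure on $\cP_n$ is $|\Delta|\,dt$ on the chamber. So if $\Theta_m(\la)$ were locally $L^{1+2/n}$, then $|\Delta|^{-2/n}$ would be integrable near $(x,\dots,x)$ in $\R^n$. This is false, because this function is homogeneous of degree $-(n-1)$ in the $n-1$ variables $t_i-t_{i+1}$.
\end{proof}

For $n=2$ we obtain a positive answer to the extension question of \cite{HJ}.

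\begin{cor}
Let $n=2$ and $\la_1\la_2(\la_1-\la_2)\ne0$. The six functions $F_{ana}$, $F_{sing}$, $F^+_{A,B}$ of \cite[Th\'eor\`eme 5.2.2]{HJ} are eigendistributions on all of $\q$, and they form a basis of $\E_\la$.
\end{cor}

\begin{proof}
The function $w_\mu$ of \cite{HJ} differs from ours by a fixed multiple of $\Phi_\mu$. So these six functions span the same space as the six functions $\Theta_m(\la)$.
\end{proof}

\section{Extension of eigendistributions on nice pairs}

In this part $\g=\h\oplus\q$ is any real semisimple symmetric pair. Let $\fa$ be a Cartan subspace of $\q_\C$, of dimension $r$, with Weyl group $W$. We assume that the pair is \emph{nice}: the root multiplicities satisfy $m_\alpha+m_{2\alpha}\le2$.

Let $I=\C[\q_\C]^\h$, and let $S=S(\q_\C)^\h$ be the algebra of invariant operators with constant coefficients. Both are polynomial rings in $r$ variables. Fix a character $\chi$ of $S$. For an open set $\Omega\subset\q$, let $\E_\chi(\Omega)$ be the space of distributions on $\Omega$ which are annihilated by the vector fields $\tau(\h)$ of the action, and on which $S$ acts by $\chi$.

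\subsection{The algebra of radial parts}

Let $D$ be the algebra of differential operators on $\q_\C$ with polynomial coefficients. The algebra $A=D^\h/(D\tau(\h))^\h$ contains $I$ and $S$, and it acts on $\h$-invariant distributions. We use the following known results.

\begin{theo}\label{input}
\begin{enumerate}
\item \cite{LS,BLNS} The algebra $A$ is simple and is isomorphic to a spherical rational Cherednik algebra of $W$. It has a filtration with $\operatorname{gr}A=\C[\fa\oplus\fa^*]^W$. It is free of finite rank as an $(I,S)$-bimodule and as an $(S,I)$-bimodule.
\item \cite[Theorems 1.1 and 1.3]{Lo} For a finitely generated module $M$ over a spherical rational Cherednik algebra $A$, one has $2\operatorname{GKdim}M\ge\operatorname{GKdim}(A/\operatorname{Ann}M)$. In our case, every nonzero finitely generated left or right $A$-module thus has Gelfand--Kirillov dimension at least $r$.
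\item \cite[Theorem 2.2.1]{La} The system defining $\E_\chi$ is regular holonomic on the complex manifold $\q_\C$.
\item \cite[\S8]{Ka} A distribution solution of a regular holonomic system on a relatively compact subanalytic open subset of $\q$ is tempered, that is, it is the restriction of a distribution on $\q$.
\end{enumerate}
\end{theo}

\begin{lem}\label{injdim}
For every finitely generated left or right $A$-module $M$, we have $\Ext_A^j(M,A)=0$ for $j>r$.
\end{lem}

\begin{proof}
The ring $\operatorname{gr}A$ is Gorenstein of dimension $2r$, since $W$ acts on $\fa\oplus\fa^*$ with determinant one. Hence $\Ext^j_{\operatorname{gr}A}(\operatorname{gr}M,\operatorname{gr}A)$ has support of dimension at most $2r-j$. For good filtrations, $\operatorname{gr}\Ext^j_A(M,A)$ is a subquotient of this module. If $j>r$, it vanishes by Theorem \ref{input}(2).
\end{proof}

Thus $A$ is Noetherian of finite injective dimension on both sides. Consequently $M\mapsto M^\vee=\RHom_A(M,A)$ is a duality between the bounded derived categories of finitely generated left and right modules. This duality is also a main tool of \cite{BNS}.

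Put $C_\chi=A\otimes_S\C_\chi$ and $C'_\chi=\C_\chi\otimes_SA$. Since $A$ is free over $S$ on both sides, the Koszul complex gives $C_\chi^\vee\simeq C_\chi'[-r]$. By Theorem \ref{input}(1), $C'_\chi$ is a free $I$-module.

Let $f=(f_1,\dots,f_l)$ be a regular sequence in $I$. Call an $A$-module \emph{$f$-torsion} if each $f_i$ acts locally nilpotently on it. Each $\ad f_i$ is locally nilpotent on $A$. So the powers of $f_i$ form an Ore set, and a vector killed by a power of each $f_i$ generates an $f$-torsion module.

\begin{prop}\label{ext}
If $M$ is an $f$-torsion left $A$-module, then $\Ext^i_A(C_\chi,M)=0$ for $i<l$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{depth}
\Ext_A^p(M',C'_\chi)=0\qquad(p<l)
\end{equation}
for every finitely generated $f$-torsion right module $M'$. Let $J_N=(f_1^N,\dots,f_l^N)\subset I$. For $M'=(I/J_N)\otimes_IA$, the group in (\ref{depth}) is $\Ext^p_I(I/J_N,C'_\chi)$. It vanishes because $C'_\chi$ is free over $I$ and $J_N$ is generated by a regular sequence of length $l$. A general $M'$ is a quotient of a finite sum of such modules, and the kernel is again finitely generated and $f$-torsion. So (\ref{depth}) follows from the long exact sequence, by induction on $p$.

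The module $C_\chi$ has a finite free resolution, so $\Ext^i_A(C_\chi,\cdot)$ commutes with direct limits. We may therefore assume that $M$ is finitely generated. The cohomology modules $M^j=\Ext^j_A(M,A)$ of $M^\vee$ vanish unless $0\le j\le r$, by Lemma \ref{injdim}. They are $f$-torsion, because $\Ext$ commutes with Ore localization and each localization $M[f_k^{-1}]$ is zero. By duality,
$$\Ext^i_A(C_\chi,M)=\Hom\big(M^\vee,C'_\chi[i-r]\big)$$
in the derived category. The right side has a finite filtration by subquotients of the groups $\Ext_A^{i+j-r}(M^j,C'_\chi)$. Since $i+j-r\le i<l$, they all vanish by (\ref{depth}).
\end{proof}

\subsection{The extension theorem}

The injectivity in the next theorem is known \cite{Se,LS}. The new assertion is the surjectivity.

\begin{theo}\label{hartogs}
Let $(\g,\h)$ be a nice pair. Let $J\subset I$ be a proper ideal of height at least two, and let $\mathcal Z$ be its zero set in $\q$. For every open set $\Omega\subset\q$ and every $\chi$, the restriction map $\E_\chi(\Omega)\to\E_\chi(\Omega-\mathcal Z)$ is bijective.
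\end{theo}

\begin{proof}
Choose a regular sequence $(f_1,f_2)$ in $J$. Let $B$ be an open ball whose closure lies in $\Omega$. We consider three $A$-modules:
\begin{itemize}
\item $E$, the $\h$-invariant distributions of finite order on $B$;
\item $M\subset E$, those supported in $\mathcal Z$;
\item $E'$, the $\h$-invariant distributions on $B-\mathcal Z$.
\end{itemize}
Restriction embeds $E/M$ in $E'$. A distribution of order $N$ supported in $\mathcal Z$ is killed by $f_1^{N+1}$ and $f_2^{N+1}$. So $M$ is $(f_1,f_2)$-torsion, and Proposition \ref{ext} gives
\begin{equation}\label{vanish}
\Hom_A(C_\chi,M)=\Ext^1_A(C_\chi,M)=0.
\end{equation}
For any module, $\Hom_A(C_\chi,\cdot)$ is the $\chi$-eigenspace of $S$. As $B$ is arbitrary, the vanishing of $\Hom$ proves injectivity.

Let $T\in\E_\chi(\Omega-\mathcal Z)$. By Theorem \ref{input}(3) and (4), its restriction to $B-\mathcal Z$ extends to a distribution $T_1$ of finite order on $B$, which need not be invariant. For $\zeta\in\h$, the distribution $\tau(\zeta)T_1$ is supported in $\mathcal Z$. Since $f_1$ is invariant, for $N$ large we have
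$$\tau(\zeta)(f_1^NT_1)=f_1^N\tau(\zeta)T_1=0\qquad\text{for all }\zeta\in\h.$$
Thus $f_1^NT\in E/M$. The class of $T$ in $E'/(E/M)$ is therefore a $\chi$-eigenvector which generates an $f_1$-torsion module. By Proposition \ref{ext} with $l=1$, this class is zero.

So $T$ is a $\chi$-eigenvector in $E/M$. By the vanishing of $\Ext^1$ in (\ref{vanish}), it lifts to a $\chi$-eigenvector in $E$, that is, to an element of $\E_\chi(B)$. By injectivity, the extensions obtained on different balls agree on overlaps. They glue to an element of $\E_\chi(\Omega)$.
\end{proof}

A semisimple element is \emph{semi-regular} if it lies on exactly one root hyperplane of a Cartan subspace of $\q_\C$ containing it.

\begin{cor}\label{hirai}
Let $(\g,\h)$ be a nice pair. The restriction map $\E_\chi(\q)\to\E_\chi(\mathcal U)$ is bijective for every $\chi$ in each of the following cases.
\begin{enumerate}
\item $\mathcal U$ is the set of elements whose semisimple part is regular or semi-regular.
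\item The rank is at least two, and $\mathcal U$ is the complement of the nilpotent cone.
\item The pair is a complex pair viewed as a real one, and $\mathcal U=\qr$.
\end{enumerate}
\end{cor}

\begin{proof}
In case 1 there is nothing to prove if $r\le1$. Otherwise, take for $J$ the ideal of the image in $\fa/W$ of the union of the pairwise intersections of root hyperplanes. In case 2, take the ideal of invariants vanishing at $0$, which has height $r$. In case 3, take the ideal generated by the holomorphic discriminant and its conjugate.
\end{proof}

By uniqueness, the extension is invariant under a possibly disconnected group $H$ with Lie algebra $\h$ whenever the distribution on $\mathcal U$ is.

\begin{thebibliography}{BLNS}
\bibitem[AK1]{AK1} S. Aoki, S. Kato, On invariant eigendistributions on $U(p,q)/(U(r)\times U(p-r,q))$, Proc. Japan Acad. Ser. A 67 (1991), no. 6.
\bibitem[AK2]{AK2} S. Aoki, S. Kato, The behavior of invariant integrals on semisimple symmetric spaces and its application, RIMS K\^oky\^uroku 1082.
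\bibitem[BLNS]{BLNS} G. Bellamy, T. Levasseur, T. Nevins, J. T. Stafford, Quantum Hamiltonian reduction for polar representations, arXiv:2109.11467.
\bibitem[BNS]{BNS} G. Bellamy, T. Nevins, J. T. Stafford, Invariant holonomic systems on symmetric spaces and other polar representations, arXiv:2109.11387.
\bibitem[BK]{BK} F. A. Berezin, F. I. Karpelevich, Zonal spherical functions and Laplace operators on some symmetric spaces, Dokl. Akad. Nauk SSSR 118 (1958).
\bibitem[Fa]{Fa} J. Faraut, Distributions sph\'eriques sur les espaces hyperboliques, J. Math. Pures Appl. 58 (1979).
\bibitem[GL]{GL} E. Galina, Y. Laurent, $D$-modules and characters of semisimple Lie groups, Duke Math. J. 123 (2004); arXiv:math/0301295.
\bibitem[GGH]{GGH} I. Glazer, J. Gordon, Y. Hendel, Integrability and singularities of Harish-Chandra characters, arXiv:2312.01591.
\bibitem[Ha]{Ha} P. Harinck, Regularity of some invariant distributions on nice symmetric pairs, arXiv:1407.0934.
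\bibitem[HJ]{HJ} P. Harinck, N. Jacquet, Distributions propres invariantes sur la paire sym\'etrique $(\gl(4,\R),\gl(2,\R)\times\gl(2,\R))$, J. Funct. Anal. 261 (2011), 2362--2436.
\bibitem[HC1]{HC1} Harish-Chandra, Differential operators on a semisimple Lie algebra, Amer. J. Math. 79 (1957).
\bibitem[HC2]{HC2} Harish-Chandra, Invariant eigendistributions on a semisimple Lie algebra, Publ. Math. IH\'ES 27 (1965).
\bibitem[Hi]{Hi} T. Hirai, Invariant eigendistributions of Laplace operators on real simple Lie groups II, Japan. J. Math. 2 (1976).
\bibitem[Ka]{Ka} M. Kashiwara, The Riemann--Hilbert problem for holonomic systems, Publ. RIMS 20 (1984), 319--365.
\bibitem[La]{La} Y. Laurent, Regularity of $D$-modules associated to a symmetric pair, Ast\'erisque 284 (2003); arXiv:math/0301296.
\bibitem[LS]{LS} T. Levasseur, J. T. Stafford, Invariant differential operators on the tangent space of some symmetric spaces, Ann. Inst. Fourier 49 (1999).
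\bibitem[Lo]{Lo} I. Losev, Bernstein inequality and holonomic modules, Adv. Math. 308 (2017); arXiv:1501.01260.
\bibitem[Se]{Se} J. Sekiguchi, Invariant spherical hyperfunctions on the tangent space of a symmetric space, Adv. Stud. Pure Math. 6 (1985).
\bibitem[St]{St} R. Steinberg, Differential equations invariant under finite reflection groups, Trans. Amer. Math. Soc. 112 (1964).
\bibitem[Zh]{Zh} C. Zhang, On the smooth transfer for Guo--Jacquet relative trace formulae, Compos. Math. 151 (2015).
\end{thebibliography}
\end{document}
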